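\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Extending vector bundles by lifting sections]
{Extending vector bundles from curves by lifting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of Mathur's theorem that a vector bundle of rank $r \geq \dim(X)$ on a curve in a projective scheme $X$ extends to $X$ whenever its determinant does. The extension is obtained by lifting $r+1$ sections of a line bundle. When $X$ is a smooth variety, the same construction applied to a larger curve gives a $\mu$-stable extension.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on a subvariety can only come from the ambient variety if its determinant does. For a curve this is a real constraint: a smooth plane cubic carries a one-dimensional family of line bundles of degree zero, and only the trivial one extends to $\mathbf{P}^2$. Mathur \cite{Mathur} proved that, on a curve, nothing more is required once the rank reaches the dimension of the ambient scheme. The aim of this note is to give a simpler proof of that theorem.

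\begin{Theorem}[Main Theorem of \cite{Mathur}] \label{main}
Let $C$ be a $1$-dimensional closed subscheme of a projective scheme $(X,\cO_X(1))$ over an algebraically closed field, and let $V$ be a vector bundle on $C$ of rank $r \geq \dim(X)$.
\begin{enumerate}
\item[(a)] The bundle $V$ extends to $X$ exactly when $\det(V)$ does. More precisely, for every line bundle $L$ on $X$ with $L|_C \cong \det(V)$, there is a vector bundle $E$ on $X$ with $E|_C \cong V$ and $\det(E) \cong L$.
\item[(b)] If $X$ is smooth and integral of dimension at least $2$, then $E$ can be chosen $\mu$-stable.
\end{enumerate}
\end{Theorem}

The condition $\dim(X) \geq 2$ in (b) is implicit in \cite{Mathur}. It cannot be dropped, since otherwise $C=X$ and the only extension is $V$ itself.

\medskip
\noindent Our argument rests on two observations:
\begin{enumerate}
\item A twist of $V$ is the quotient of $\cO_C^{\oplus (r+1)}$ by a line subbundle. It is therefore described by $r+1$ sections of its determinant with no common zero. Since $r+1>\dim(X)$, these lift to $X$ with no common zero.
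\item Part (b) follows from part (a). We attach to $C$ a complete intersection curve carrying a stable bundle, and then \emph{every} extension from the union is $\mu$-stable.
\end{enumerate}

The only earlier proof we know is the one in \cite{Mathur}. It writes a twist of $V^{\vee}$ as an elementary transformation along a divisor of $C$, extends that divisor to $X$, and then extends the transformation. For stability it uses a Bertini theorem with base points, Grothendieck's boundedness lemma, and a dimension estimate for schemes of homomorphisms over a Quot scheme. Observation (1) makes the divisors unnecessary, and observation (2) removes the need to parametrize destabilizing sheaves.

We keep one device from \cite{Mathur}: a lift is put in general position by adding sections which vanish on the given subscheme. The presentation in (1) is the pullback of the Euler sequence of $\mathbf{P}^r$, familiar from the study of restricted tangent bundles on curves (see, for instance, \cite{BrennerHein}). The four lemmas below are versions of classical facts, and we prove all of them so that the whole argument is visible. Part (a) uses only the first.

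\begin{Example}
The extensions have a very concrete form. Let $C \subset \mathbf{P}^2$ be any curve, possibly reducible or nonreduced, and let $V$ be any rank two bundle on $C$ with trivial determinant. The proof gives an integer $m>0$ and three forms of degree $2m$ such that the cokernel of the map
\[\cO_{\mathbf{P}^2}(-3m) \to \cO_{\mathbf{P}^2}(-m)^{\oplus 3}\]
which they define is a $\mu$-stable vector bundle restricting to $V$.
\end{Example}

\section{Four Lemmas}

\begin{center} \emph{All schemes are of finite type over an algebraically closed field $k$.} \end{center}

We start with a general position argument which goes back to Serre (see \cite[Theorem 2]{Atiyah}). It will be used twice, once on $C$ and once on its complement.

\begin{lemma} \label{general}
Let $G$ be a vector bundle of rank $b \geq 1$ on a scheme $Z$, generated by a finite-dimensional space $S$ of global sections. Let $t_1,\dots,t_a$ be any global sections of $G$, where $a \geq b+\dim(Z)$. Then there are $s_1,\dots,s_a \in S$ such that the sections $t_i+s_i$ generate $G$.
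\end{lemma}

\begin{proof}
Let $B \subset S^a \times Z$ be the closed set of pairs $((s_i),z)$ for which the $t_i+s_i$ fail to span the fiber $G(z)$. For a closed point $z$, the affine-linear map
\[S^a \to G(z)^a, \qquad (s_i) \mapsto (t_i(z)+s_i(z))\]
is surjective, and the $b \times a$ matrices of rank less than $b$ have codimension $a-b+1$. Hence
\[\dim(B) \leq \dim(Z)+\dim(S^a)-(a-b+1)<\dim(S^a).\]
So some $k$-point of $S^a$ lies outside the image of $B$.
\end{proof}

The remaining lemmas concern stability. The next one lets us enlarge the curve without losing the hypothesis on the determinant. It is an instance of Milnor patching \cite[\S 2]{Milnor} for which ordinary Zariski gluing suffices.

\begin{lemma} \label{glue}
Let a projective scheme $Z$ be the scheme-theoretic union of closed subschemes $C$ and $Y$ with $C \cap Y$ finite, and let $L$ be a line bundle on $Z$. Let $V$ and $W$ be vector bundles of rank $r \geq 1$ on $C$ and $Y$, with determinants $L|_C$ and $L|_Y$. Then there is a vector bundle $U$ on $Z$ with $U|_C \cong V$, $U|_Y \cong W$ and $\det(U) \cong L$.
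\end{lemma}

\begin{proof}
Fix identifications $\det(V)=L|_C$ and $\det(W)=L|_Y$. On a projective scheme, a vector bundle of constant rank is free near any finite set. So $C \cap Y$ has an open neighborhood $\Omega \subset Z$ with a generator $\ell$ of $L|_{\Omega}$, a basis $(v_i)$ of $V|_{\Omega \cap C}$ and a basis $(w_i)$ of $W|_{\Omega \cap Y}$. After multiplying $v_1$ and $w_1$ by units, we have
\[v_1 \wedge \dots \wedge v_r=\ell|_{\Omega \cap C}, \qquad w_1 \wedge \dots \wedge w_r=\ell|_{\Omega \cap Y}.\]
The scheme $Z$ is covered by $\Omega$ and the two \emph{disjoint} open subschemes $C \setminus Y$ and $Y \setminus C$. Define $U$ by gluing $\cO_{\Omega}^{\oplus r}$, with standard basis $(e_i)$, to $V|_{C \setminus Y}$ by $e_i \mapsto v_i$ and to $W|_{Y \setminus C}$ by $e_i \mapsto w_i$. These two maps are isomorphisms on all of $\Omega \cap C$ and $\Omega \cap Y$, so $U|_C \cong V$ and $U|_Y \cong W$. By the displayed equalities, the map $e_1 \wedge \dots \wedge e_r \mapsto \ell$ glues with the fixed identifications to give $\det(U) \cong L$.
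\end{proof}

On a smooth integral projective variety $(X,\cO_X(1))$ of dimension $n$, write $H=c_1(\cO_X(1))$ and $\mu(F)=c_1(F) \cdot H^{n-1}/\rk(F)$. A vector bundle $E$ is \emph{$\mu$-stable} if $\mu(F)<\mu(E)$ for every coherent subsheaf $F$ with $0<\rk(F)<\rk(E)$. We need only the easy direction of the standard comparison with a hyperplane section.

\begin{lemma} \label{restrict}
With $X$ as above and $n \geq 2$, let $D \in |\cO_X(1)|$ be smooth and integral, and let $E$ be a vector bundle on $X$. If $E|_D$ is $\mu$-stable with respect to $\cO_X(1)|_D$, then $E$ is $\mu$-stable.
\end{lemma}

\begin{proof}
Let $F \subset E$ with $0<\rk(F)<\rk(E)$. Saturating $F$ does not lower its slope, so we may assume that $E/F$ is torsion-free. Then $\mathcal{T}or_i(-,\cO_D)$ vanishes on both $E/F$ and $F$ for $i>0$. The first vanishing shows that $F|_D \to E|_D$ is injective. The second shows that a finite locally free resolution of $F$ restricts to one of $F|_D$, so $\rk(F|_D)=\rk(F)$ and $c_1(F|_D)=c_1(F)|_D$. Therefore $\mu(F)=\mu(F|_D)<\mu(E|_D)=\mu(E)$.
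\end{proof}

Finally, we need a stable bundle to put on the new curve. It is classical that these exist for every rank and determinant in genus at least $2$, and Mercat constructed stable bundles as elementary transformations of sums of line bundles (\cite[Th\'eor\`eme A.5]{Mercat}; see also \cite[Proposition 2.9]{LangeNewstead}). We are free to make the genus large, and in that case the construction can be checked directly.

\begin{lemma} \label{exist}
Let $r \geq 2$ and let $Y$ be a smooth integral projective curve of genus $g \geq 2r$. Then every line bundle $\Lambda$ on $Y$ is the determinant of a stable bundle of rank $r$.
\end{lemma}

\begin{proof}
Choose $d \in \{1,\dots,r\}$ with $\deg(\Lambda) \equiv -d \pmod r$. The Jacobian $J$ of $Y$ is an abelian variety of dimension $g$, so $J(k)$ is divisible \cite[\S 6]{Mumford}. Thus every line bundle of degree divisible by $r$ is an $r$th power. Since twisting preserves stability, it suffices to find a stable bundle of rank $r$ and degree $-d$.

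The classes $\cO_Y(A-A')$, with $A$ and $A'$ effective of the same degree less than $r$, form the image $\Delta$ of a morphism $Y^{2r-2} \to J$. This is a proper closed subset because $2r-2<g$. For $(N_1,\dots,N_r) \in J^r$ and $I \subset \{1,\dots,r\}$, put $N_I=\bigotimes_{i \in I} N_i$. When $I \neq I'$, the map $J^r \to J$ given by $N_I \otimes N_{I'}^{-1}$ is surjective. So a general tuple satisfies
\begin{equation} \label{generic}
N_I \otimes N_{I'}^{-1} \notin \Delta \quad \text{for all } I \neq I'.
\end{equation}
Fix such a tuple, an effective divisor $D$ of degree $d$, and a surjection $N_i \to \cO_D$ for each $i$. Then
\[W=\ker(N_1 \oplus \dots \oplus N_r \to \cO_D)\]
is a vector bundle of rank $r$ and degree $-d$.

Suppose that $F \subset W$ has rank $s$ with $0<s<r$ and $\mu(F) \geq \mu(W)$. Then $-\deg(F) \leq sd/r<d \leq r$. Consider the Pl\"ucker coordinates $\det(F) \to N_I$, for $|I|=s$, of the inclusion $F \subset \bigoplus N_i$. Each nonzero one vanishes on an effective divisor of degree $-\deg(F)<r$, so two nonzero coordinates would contradict \eqref{generic}. Hence exactly one is nonzero, say the one indexed by $I$. This means that $F \subset \bigoplus_{i \in I} N_i$ generically, and so everywhere. But then $F$ is a subsheaf of full rank in $\ker(\bigoplus_{i \in I} N_i \to \cO_D)$, which has degree $-d$. This gives $-\deg(F) \geq d$, a contradiction.
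\end{proof}

\section{Proof of the main theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
(a) If $E$ extends $V$, then $\det(E)$ extends $\det(V)$. Conversely, suppose $L|_C \cong \det(V)$. By Serre's theorems we may choose $m$ so large that, with $M=L(rm)$, the sheaves $V(m)$ and $I_C \otimes M$ are globally generated and $\mathrm{H}^1(X,I_C \otimes M)=0$.

By Lemma \ref{general} on $C$, the bundle $V(m)$ is generated by $r+1$ sections. The kernel of the resulting surjection is a line bundle, and taking determinants identifies it with $M^{-1}|_C$. So there is an exact sequence
\[0 \to M^{-1}|_C \xrightarrow{\;u\;} \cO_C^{\oplus (r+1)} \to V(m) \to 0.\]
It is locally split, so the components $u_0,\dots,u_r \in \mathrm{H}^0(C,M|_C)$ of $u$ have no common zero.

Since $\mathrm{H}^1(X,I_C \otimes M)=0$, each $u_i$ lifts to a section $t_i \in \mathrm{H}^0(X,M)$. The space $\mathrm{H}^0(X,I_C \otimes M)$ generates the line bundle $M$ on $X \setminus C$, and $r+1 \geq 1+\dim(X)$. By Lemma \ref{general} on $X \setminus C$, we may add elements of this space to the $t_i$ so that they have no common zero on $X \setminus C$. They still restrict to the $u_i$, so they have no common zero on $X$. Therefore
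\[Q=\operatorname{coker}\bigl((t_0,\dots,t_r)\colon M^{-1} \to \cO_X^{\oplus (r+1)}\bigr)\]
is a vector bundle of rank $r$ and determinant $M$, and $Q|_C=\operatorname{coker}(u) \cong V(m)$. Take $E=Q(-m)$.

\medskip
(b) Let $n=\dim(X) \geq 2$. By adjunction, a smooth complete intersection curve of $n-1$ members of $|\cO_X(a)|$ has genus $g$ given by
\[2g-2=(n-1)a^nH^n+a^{n-1}K_X \cdot H^{n-1},\]
which tends to infinity with $a$. Replacing $\cO_X(1)$ by a positive power does not change $\mu$-stability, so we may assume that it is very ample and that $g \geq 2r$ for $a=1$.

By Bertini's theorem, a general hyperplane section of a smooth integral projective variety of dimension at least $2$ is smooth and integral \cite[II.8.18 and III.7.9.1]{Hartshorne}. Choose successive such sections
\[X=X_n \supset X_{n-1} \supset \dots \supset X_1=Y,\]
with $X_{n-1}$ containing no irreducible component of $C$. Then $C \cap Y$ is finite and $Y$ has genus at least $2r$.

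Lemma \ref{exist} gives a stable bundle $W$ on $Y$ of rank $r$ and determinant $L|_Y$. Lemma \ref{glue} gives a bundle $U$ on $C \cup Y$ which restricts to $V$ and $W$ and has determinant $L|_{C \cup Y}$. Now apply part (a) to the $1$-dimensional subscheme $C \cup Y$. It extends $U$ to a vector bundle $E$ on $X$ with determinant $L$, so that $E|_C \cong V$ and $E|_Y \cong W$. Since $W$ is stable, Lemma \ref{restrict} shows in turn that $E|_{X_2},\dots,E|_{X_n}=E$ are $\mu$-stable.
\end{proof}

\end{document}
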